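\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}

\title[Martin boundary of elephant random walks]{The Martin boundary of elephant random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At each step, the elephant random walk repeats a uniformly chosen earlier step with probability $p$, and reverses it otherwise. We determine all limits of its bridges, and hence all processes with the same bridges. For $p=1/2$ this is de Finetti's theorem. For $\alpha=2p-1>0$ the extreme processes are labelled by the limit of $S_n/n^{\max\{\alpha,1-\alpha\}}$, with a logarithmic correction at $\alpha=1/2$. In the superdiffusive phase the random drift generates the tail $\sigma$-algebra, and conditioning on it produces a diffusive elephant walk with memory $1-\alpha$ and a polynomially decaying bias. For negative memory there is a further phase transition at $p=1/3$, below which the boundary is countable. These results hold for a class of nonlinear monotone rules. For positive memory we also prove a de Finetti theorem for the elephant random walk in every dimension.
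\end{abstract}

\maketitle

\section{Introduction}

The elephant random walk of Sch\"utz and Trimper \cite{ST} is the walk $S_n=X_1+\cdots+X_n$ on $\mathbb{Z}$ whose steps are produced as follows.
\begin{itemize}
\item $X_1$ equals $+1$ with probability $q\in(0,1)$, and $-1$ otherwise.
\item At time $n+1$ the walker picks one of $X_1,\dots,X_n$ uniformly. This step is repeated with probability $p$ and reversed with probability $1-p$.
\end{itemize}
Put $\alpha:=2p-1$. The walk is diffusive for $\alpha<1/2$, with variance asymptotic to $n/(1-2\alpha)$. For $1/2<\alpha<1$ the ratio $S_n/n^\alpha$ converges a.s.\ to a non-Gaussian variable $W$ (see \cite{BB,Be}), and Kubota and Takei \cite{KT} showed that
\begin{equation}\label{eq:KT}
\frac{S_n-Wn^\alpha}{\sqrt{n/(2\alpha-1)}}\stackrel{\rm d}{\to}N(0,1).
\end{equation}
This was extended to general steps by Bertenghi \cite{Bg}, and to nonlinear rules by Maulik, Roy and Sadhukhan \cite{MRS}. The density of $W$ is studied in \cite{GLR,GLRS}, and a local limit theorem is given in \cite{TV}.

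These results do not tell us whether $W$ is all that the walker remembers, or which process is seen once $W$ is known. Both questions belong to a problem that makes sense for every $p$. Condition the walk on an arbitrary value of $S_N$, typical or not, and let $N\to\infty$. Which laws can arise? They form the \emph{Martin boundary}. Knowing it, one knows the tail $\sigma$-algebra, all nonnegative martingales of the form $h_n(S_n)$, and all processes with the same bridges as the walk.

For $p=1/2$ the last class consists of the exchangeable sequences, and the answer is de Finetti's theorem. Blackwell and Kendall \cite{BK} treated P\'olya's urn. The case $p=0$ corresponds to the Eulerian number triangle, whose boundary is countable by a theorem of Gnedin and Olshanski \cite{GO}. Freedman \cite{Fr} proved tail triviality for Friedman's urn in the range corresponding to $\alpha\le1/2$. To our knowledge the boundary has not been determined for any $p\in(0,1)$ other than $1/2$.

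We determine it for all of these values. With $R_n:=(n-|S_n|)/2$ denoting the number of steps in the minority direction, the boundary points are distinguished by the following almost sure limits.
\[
\begin{array}{c|l}
3/4<p<1& S_n/n^{2p-1}\to w\in[-\infty,\infty]\\
p=3/4& S_n/(\sqrt n\log n)\to w\in[-\infty,\infty]\\
1/2<p<3/4& S_n/n^{2-2p}\to w\in[-\infty,\infty]\\ \hline
p=1/2& S_n/n\to w\in[-1,1]\quad\text{(de Finetti)}\\ \hline
1/3<p<1/2& R_n/n^{3-1/p}\to w\in[0,\infty)\\
p=1/3& R_n/\log n\to w\in[0,\infty)\\
0<p<1/3& R_n\to w\in\{0,1,2,\dots\}
\end{array}
\]
In the last three rows each $w$ occurs once for each direction, and the walk itself is one more boundary point. The first and third rows are related by a duality $\alpha\leftrightarrow1-\alpha$, which also accounts for the variance in \eqref{eq:KT}.

The idea of squeezing bridges between members of an ordered family is taken from Gnedin and Pitman \cite{GP} and from \cite{GO}. A transition from a discrete to a continuous boundary also occurs in \cite{GP}, for Stirling triangles. Those papers have explicit harmonic functions at their disposal. We construct ours from a monotone recursion for their logarithmic gradients.

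Section \ref{sec:res} contains the statements. Section \ref{sec:br} sets up the comparison of bridges and the recursion. Positive memory, negative memory and higher dimensions are treated in sections \ref{sec:pos}, \ref{sec:neg} and \ref{sec:multi}. The appendix collects the auxiliary facts.

\section{Results}\label{sec:res}

Let $Z_n:=\#\{i\le n:X_i=+1\}$, so that $S_n=2Z_n-n$, and let $\F_n:=\sigma(X_1,\dots,X_n)$. We fix a $C^\infty$ function $f:[0,1]\to(0,1)$ and assume that $P(X_1=+1)\in(0,1)$ and
\[
P(X_{n+1}=+1\mid\F_n)=f(Z_n/n)\qquad(n\ge1).
\]
This is the generalized elephant random walk of \cite{MRS}, or the urn of Hill, Lane and Sudderth \cite{HLS}. The walk with constant bias $\varepsilon$ in \cite{KT} has $f(x)=\alpha x+(1-\alpha)(1+\varepsilon)/2$, and $\varepsilon=0$ gives the original walk.

The \emph{bridges} are $B_{N,z}:=P(\,\cdot\mid Z_N=z)$ for $0\le z\le N$. Convergence of laws means convergence on each $\F_m$. The Martin boundary $\partial$ is the set of limits of sequences $B_{N_j,z_j}$, where always $N_j\to\infty$. A law $Q$ is called \emph{central} if, for every $n$, its density with respect to $P$ on $\F_n$ is a function of $Z_n$. Equivalently, $Q$ has the same bridges as $P$. Every element of $\partial$ is central. We write $\T:=\bigcap_n\sigma(Z_n,Z_{n+1},\dots)$, and $\delta_\pm$ for the point masses on the two constant step sequences.

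\subsection{Positive memory}
For $0<\alpha<1$ let
\[
b_n(\alpha):=\begin{cases}n^{\max\{\alpha,1-\alpha\}}&(\alpha\ne1/2),\\ \sqrt n\log n&(\alpha=1/2).\end{cases}
\]

\begin{theorem}\label{thm:pos}
Assume that $f'>0$ on $[0,1]$, that $f$ has exactly one fixed point $\theta=(1+\varepsilon)/2$, and that $\alpha:=f'(\theta)<1$. Then $\partial=\{Q_w:w\in[-\infty,\infty]\}$, where $Q_{\pm\infty}=\delta_\pm$ and
\[
\lim_{n\to\infty}\frac{S_n-\varepsilon n}{b_n(\alpha)}=w\quad Q_w\text{-a.s.}
\]
Moreover, $B_{N_j,z_j}\to Q_w$ if and only if $2(z_j-\theta N_j)/b_{N_j}(\alpha)\to w$.
\end{theorem}

\begin{theorem}\label{thm:dual}
In Theorem \ref{thm:pos} let $\alpha\ne1/2$, and put $\beta:=\min\{\alpha,1-\alpha\}$. There is a smooth $g:[0,1]\to(0,1)$, whose only fixed point is $\theta$ and with $g'(\theta)=\beta$, such that the following hold under $Q_w$ for every $w\in\R$.
\begin{itemize}
\item[(i)] $\{Z_n\}$ is a Markov chain, and a.s.
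\[
Q_w(X_{n+1}=+1\mid\F_n)=g(Z_n/n)+\{(\tfrac12-\beta)w+o(1)\}\,n^{-\beta}.
\]
\item[(ii)] For a deterministic sequence $m_n(w)$,
\[
\frac{S_n-m_n(w)}{\sqrt{\frac{1-\varepsilon^2}{1-2\beta}\,n}}\stackrel{\rm d}{\to}N(0,1).
\]
\end{itemize}
\end{theorem}

For $\alpha>1/2$, the law $Q_w$ is that of the walk given $W=w$ (Corollary \ref{cor}). Thus a superdiffusive elephant with known drift is a diffusive elephant with memory $1-\alpha$ and a polynomially decaying bias, a nonlinear version of the second model in \cite{KT}. Since $1-2\beta=2\alpha-1$, part (ii) is a conditional counterpart of \eqref{eq:KT}.

\subsection{Negative memory}
For $\nu<1$ let
\[
c_n(\nu):=\begin{cases}n^\nu&(\nu>0),\\ \log n&(\nu=0),\\ 1&(\nu<0),\end{cases}
\qquad
I(\nu):=\begin{cases}[0,\infty)&(\nu\ge0),\\ \{0,1,2,\dots\}&(\nu<0).\end{cases}
\]

\begin{theorem}\label{thm:neg}
Assume that $f'<0$ on $[0,1]$, and put
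\[
\nu_-:=1+\frac{f'(0)}{1-f(0)},\qquad\nu_+:=1+\frac{f'(1)}{f(1)}.
\]
Then $\partial=\{Q^-_w:w\in I(\nu_-)\}\cup\{P\}\cup\{Q^+_w:w\in I(\nu_+)\}$, where
\[
\frac{Z_n}{c_n(\nu_-)}\to w\quad Q^-_w\text{-a.s.},\qquad
\frac{n-Z_n}{c_n(\nu_+)}\to w\quad Q^+_w\text{-a.s.}
\]
The bridges $B_{N_j,z_j}$ converge to $Q^-_w$ if and only if $z_j/c_{N_j}(\nu_-)\to w$, to $Q^+_w$ if and only if $(N_j-z_j)/c_{N_j}(\nu_+)\to w$, and to $P$ if and only if both ratios tend to $\infty$.
\end{theorem}

For the original walk $\nu_\pm=3-1/p$, which changes sign at $p=1/3$.

\subsection{Higher dimensions}
Now let the steps have types in $V=\{1,\dots,d\}$, and let $Z_n=(Z_n^i)_{i\in V}$ count the steps of each type. Fix $\alpha\in(0,1)$ and a probability vector $\mu$ with positive entries. Assume that $X_1$ has law $\mu$ and that
\begin{equation}\label{eq:multi}
P(X_{n+1}=i\mid\F_n)=f_i(Z_n/n),\qquad f_i(x):=\alpha x_i+(1-\alpha)\mu_i.
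\end{equation}
This covers every step-reinforced walk with finitely many possible steps, and in particular the multi-dimensional elephant random walk \cite{BL} with positive memory. Bridges, central laws and $\T$ are defined as before. For nonempty $J\subset V$ put
\[
\mu^J:=\mu(\,\cdot\mid J),\quad
\alpha_J:=\frac{\alpha}{\alpha+(1-\alpha)\mu(J)},\quad
E_J:=\Big\{w\in\R^J:\sum_iw_i=0\Big\}.
\]

\begin{theorem}\label{thm:multi}
For each nonempty $J\subset V$ and $w\in E_J$, there is exactly one central law $Q_{J,w}$ under which a.s.\ only the types in $J$ occur and
\[
\lim_{n\to\infty}\frac{Z_n-n\mu^J}{b_n(\alpha_J)}=w.
\]
These are precisely the extreme central laws.
\end{theorem}

\begin{corollary}\label{cor}
In each of Theorems \ref{thm:pos}, \ref{thm:neg} and \ref{thm:multi}, every central law is a unique mixture of the laws listed there. Under $P$, the $\sigma$-algebra $\T$ is trivial if $f'<0$ or $\alpha\le1/2$. If $\alpha>1/2$, then up to null sets $\T$ is generated by $W:=\lim(S_n-\varepsilon n)/n^\alpha$, respectively $W:=\lim(Z_n-n\mu)/n^\alpha$. The law of the walk given $W$ is $Q_W$, respectively $Q_{V,W}$.
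\end{corollary}

\begin{remark}
Theorem \ref{thm:multi} identifies the extreme laws, but not the limits of all sequences of bridges. We do not treat negative memory in higher dimensions, non-monotone rules, or rules with several fixed points.
\end{remark}

Below, $C$ and $\delta$ denote positive constants which may change from line to line.

\section{Bridges and central laws}\label{sec:br}

Let $Q$ be central, in either setting. The Markov property of $P$ gives $Q(A\mid Z_N,Z_{N+1},\dots)=B_{N,Z_N}(A)$ for $A\in\F_N$. Hence conditioning on an event of $\T$ preserves centrality, and by reverse martingale convergence
\begin{equation}\label{eq:rev}
B_{N,Z_N}\to Q(\,\cdot\mid\T)\quad Q\text{-a.s.}
\end{equation}

\begin{lemma}\label{lem:mix}
Let $\{Q_l\}$ be central laws, and let $L$ be a $\T$-measurable variable with values in a standard Borel space such that $Q_l(L=l)=1$. Suppose that for every central $Q$ the limit in \eqref{eq:rev} a.s.\ belongs to $\{Q_l\}$. Then every central $Q$ is a unique mixture of the $Q_l$, and $\T=\sigma(L)$ up to $Q$-null sets. The $Q_l$ are exactly the extreme central laws.
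\end{lemma}

\begin{proof}
The law $Q(\,\cdot\mid\T)(\omega)$ is a.s.\ carried by $\{L=L(\omega)\}$, so it equals $Q_{L(\omega)}$. Thus $Q=\int Q_l\,Q(L\in dl)$, and $1_A=Q_L(A)$ a.s.\ for $A\in\T$. Any mixing measure must be the law of $L$. The last assertion follows from this uniqueness.
\end{proof}

In each theorem $L$ will be the almost sure limit appearing in its statement. From here until section \ref{sec:multi} we work in one dimension. Write $Q\preceq R$ if $Q(A)\le R(A)$ for all events $A=\{Z_1\ge z_1,\dots,Z_m\ge z_m\}$. These events determine a law, so $\preceq$ is a partial order. It is preserved under limits.

\begin{lemma}[cf.\ \cite{GP,GO}]\label{lem:comp}
Let $Q$ be central and let $B_{N_j,z_j}\to R$. If $Q(Z_{N_j}\le z_j)\to1$, then $Q\preceq R$. If $Q(Z_{N_j}\ge z_j)\to1$, then $R\preceq Q$.
\end{lemma}

\begin{proof}
Read backwards, all bridges are Markov chains with the same transition probabilities and with increments $0$ or $-1$. Run two of them independently until they meet, and together afterwards. They cannot cross without meeting, so $B_{N,z}(A)$ is nondecreasing in $z$ for $A$ as above and $N\ge m$. Now use $Q(A)=\sum_zQ(Z_N=z)B_{N,z}(A)$.
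\end{proof}

To construct central laws, put
\[
H(x,\lambda):=\log\big(1-f(x)+f(x)e^\lambda\big).
\]
For positive functions $h_n$ let $\lambda_n(z):=\log(h_n(z+1)/h_n(z))$, $0\le z<n$. Then $h_n(Z_n)$ is a martingale if and only if
\begin{equation}\label{eq:harm}
h_n(z)=h_{n+1}(z)\exp H(z/n,\lambda_{n+1}(z))\qquad(0\le z\le n).
\end{equation}
Taking ratios gives
\begin{equation}\label{eq:rec}
\lambda_n(z)=\lambda_{n+1}(z)+H\Big(\frac{z+1}n,\lambda_{n+1}(z+1)\Big)-H\Big(\frac zn,\lambda_{n+1}(z)\Big).
\end{equation}
Conversely, let $(\lambda_n)_{n\ge1}$ solve \eqref{eq:rec}. Choose the values $h_n(0)$ so that \eqref{eq:harm} holds at $z=0$ and $E[h_1(Z_1)]=1$. Then \eqref{eq:harm} holds for all $z$. We obtain a central law, depending continuously on the solution, under which $\{Z_n\}$ is a Markov chain stepping up from $(n,z)$ with probability
\begin{equation}\label{eq:pi}
\pi_n(z)=H_\lambda(z/n,\lambda_{n+1}(z)).
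\end{equation}
Since $0<H_\lambda<1$, the right side of \eqref{eq:rec} is increasing in both $\lambda_{n+1}(z)$ and $\lambda_{n+1}(z+1)$. We refer to this as \emph{monotonicity}.

\begin{lemma}\label{lem:bar}
Fix $\ell>0$. Let $\lambda^{(k)}$ be solutions of \eqref{eq:rec} with laws $Q^{(k)}$, and let $m_k\to\infty$.
\begin{itemize}
\item[(i)] If $f'>0$ and $\pm\lambda^{(k)}_{m_k}\ge\ell$, then $Q^{(k)}\to\delta_\pm$.
\item[(ii)] If $f'<0$ and $-\ell\le\lambda^{(k)}_{m_k}\le0$, then $Q^{(k)}\to P$.
\end{itemize}
\end{lemma}

\begin{proof}
The derivative $H_x=f'(e^\lambda-1)/(1-f+fe^\lambda)$ has the sign of $f'\lambda$, and $|H_x|\ge|f'|(1-e^{-|\lambda|})$. Let $n<m_k$, and use monotonicity to replace $\lambda_{n+1}$ by a constant. In (i), with the upper sign, this gives $\min\lambda_n\ge\min\lambda_{n+1}+\delta/n$. The lower sign is symmetric. In (ii) it gives $\lambda_n\le0$ and $\max|\lambda_n|\le(1-\delta/n)\max|\lambda_{n+1}|$. Hence, for fixed $n$, $\lambda^{(k)}_n$ tends to $\pm\infty$ in (i) and to $0$ in (ii).
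\end{proof}

\section{Positive memory}\label{sec:pos}

Assume the hypotheses of Theorem \ref{thm:pos}, and put $\sigma^2:=\theta(1-\theta)$. We look for solutions of \eqref{eq:rec} close to $\psi(z/n)$. Call a smooth function $\psi$ on $[0,1]$ a \emph{profile} if $g(x):=H_\lambda(x,\psi(x))$ has $\theta$ as its only fixed point, $\beta:=g'(\theta)\in(0,1)$, and
\begin{equation}\label{eq:prof}
(g(x)-x)\psi'(x)+H_x(x,\psi(x))=0.
\end{equation}
The function $\psi=0$ is a profile, with $g=f$ and $\beta=\alpha$. The duality comes from a second profile.

\begin{lemma}\label{lem:dual}
If $\alpha>1/2$, then there is a profile with $\beta=1-\alpha$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:prof} says that the graph of $\psi$ is invariant for the system $\dot x=H_\lambda-x$, $\dot\lambda=-H_x$. Both right sides vanish at $(\theta,0)$. The substitution $x=\theta+y$, $\lambda=yr$ therefore gives a smooth system, namely
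\[
\dot y=y(\alpha-1+\sigma^2r+O(y)),\qquad\dot r=r(1-2\alpha-\sigma^2r)+O(y).
\]
At $(0,r_*)$, with $r_*:=(1-2\alpha)/\sigma^2<0$, it has a saddle with eigenvalues $-\alpha$ and $2\alpha-1$. The unstable direction is the line $y=0$, so the stable manifold is a smooth graph $r=r(y)$. Then $\psi(\theta+y):=yr(y)$ solves \eqref{eq:prof} near $\theta$, and $g'(\theta)=\alpha+\sigma^2r_*=1-\alpha$.

Just to the right of $\theta$ we have $\psi<0$. Continue $\psi$ as a solution of $\psi'=H_x/(x-H_\lambda)$. For $x>\theta$ and $\lambda\le0$ the denominator is at least $x-f(x)>0$. Also $H_x$ is bounded, and $0$ is a solution. Hence $\psi$ extends to $[\theta,1]$ and stays negative on $(\theta,1]$, where consequently $g(x)<f(x)<x$. The interval $[0,\theta]$ is treated symmetrically.
\end{proof}

Fix a profile. Since $g(x)-x$ has a simple zero at $\theta$, the functions
\[
u(x):=\exp\int_\theta^x\frac{\beta-g'(y)}{g(y)-y}\,dy,\qquad\kappa(x):=\int_\theta^xu(y)\,dy
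\]
are smooth on $[0,1]$. They satisfy
\begin{equation}\label{eq:u}
(g-x)u'+g'u=\beta u,\qquad\kappa+(g-x)u=\beta\kappa.
\end{equation}
We write $\nabla\eta(z):=\eta(z+1)-\eta(z)$.

\begin{lemma}\label{lem:bulk}
There are $\delta_0>0$ and solutions $\lambda^c$ of \eqref{eq:rec}, continuous in $c\in\R$, with the following property. Write $\lambda^c_n(z)=\psi(z/n)+u(z/n)\eta_n(z)$, and let $s_n:=Kn^{-\beta}$ with $K\ge\max\{1,|c|\}$. Whenever $s_n\le\delta_0$,
\begin{equation}\label{eq:bulk}
|\eta_n(z)-cn^{-\beta}|\le C\Big(s_n^2+\frac1n\Big)\le\frac{s_n}2,\qquad|\nabla\eta_n(z)|\le\frac{Cs_n}n.
\end{equation}
The constants do not depend on $c$ or $K$. If $\psi=0$, then $\lambda^0=0$.
\end{lemma}

\begin{proof}
Extend $f,\psi,u$ smoothly to a neighbourhood of $[0,1]$. Put $\tau=1/n$ and $x=z/n$, so that
\[
x_0:=\frac z{n+1}=\frac x{1+\tau},\qquad x_1:=\frac{z+1}{n+1}=\frac{x+\tau}{1+\tau}.
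\]
Then \eqref{eq:rec} reads $\eta_n(z)=F(\tau,x,\eta_{n+1}(z),\eta_{n+1}(z+1))$, where $F(\tau,x,\eta,\tilde\eta)$ is smooth and increasing in $\eta$ and $\tilde\eta$. With $\ell:=\psi+\eta u$,
\[
F(\tau,x,\eta,\eta)=\eta+\tau\,\frac{(H_\lambda(x,\ell)-x)\ell'+H_x(x,\ell)}{u}+O(\tau^2).
\]
The numerator vanishes at $\eta=0$ by \eqref{eq:prof}, and its $\eta$-derivative there is $\beta u$ by \eqref{eq:u}. Hence
\begin{equation}\label{eq:F}
F=\eta+\tau\{\beta\eta+\eta^2G_1(x,\eta)\}+\tau^2G_2(\tau,x,\eta)+(\tilde\eta-\eta)G_3(\tau,x,\eta,\tilde\eta),
\end{equation}
where the $G_i$ are smooth and $G_3(0,x,0,0)=g(x)$.

Solve the recursion downwards from $\eta_N\equiv cN^{-\beta}$, and put
\[
e_n:=\max_z|n^\beta\eta_n(z)-c|,\qquad d_n:=\max_z\frac{|\nabla\eta_n(z)|}{u(z/n)}.
\]
We show by downward induction that $|\eta_n|\le2s_n$ and $d_n\le s_n/n$ as long as $s_n\le\delta_0$. Note that $\tau\le s_n$, and that $\tau/s_n\le n^{\beta-1}$ is small when $\delta_0$ is small. Suppose that the two bounds hold at the times $n+1,\dots,N$.

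By monotonicity, $\eta_k(z)$ lies between the values of $F$ at $\eta=\tilde\eta=\min\eta_{k+1}$ and at $\eta=\tilde\eta=\max\eta_{k+1}$. So \eqref{eq:F} gives
\[
e_k\le e_{k+1}+Ck^\beta(s_k^2/k+k^{-2})\qquad(n\le k<N).
\]
Summing, we get $n^{-\beta}e_n\le C(s_n^2+1/n)$, which is at most $s_n/2$ for small $\delta_0$. In particular $|\eta_n|\le2s_n$.

Next apply the mean value theorem to $F$ between the arguments for $z$ and for $z+1$. At the intermediate point, $\tilde\eta-\eta$ is a convex combination of $\nabla\eta_{n+1}(z)$ and $\nabla\eta_{n+1}(z+1)$, so it is $O(\tau s_n)$. By \eqref{eq:F}, at that point
\begin{gather}
F_{\tilde\eta}=g(x)+O(s_n),\qquad F_\eta+F_{\tilde\eta}=1+\beta\tau+O(\tau s_n),\label{eq:sum}\\
F_x=(\tilde\eta-\eta)\{g'(x)+O(s_n)\}+O(\tau s_n^2+\tau^2).\notag
\end{gather}
Therefore
\[
\nabla\eta_n(z)=A_0\nabla\eta_{n+1}(z)+A_1\nabla\eta_{n+1}(z+1)+O(\tau^2s_n^2+\tau^3),
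\]
where $A_1=g(x)+O(s_n)$ and $A_0+A_1=1+\tau(\beta+g'(x))+O(\tau s_n)$. Both coefficients are positive for small $\delta_0$. By \eqref{eq:u},
\begin{align*}
A_0u(x_0)+A_1u(x_1)&=u+\tau\{(\beta+g')u+(g-x)u'\}+O(\tau s_n)\\
&=u(x)\{1+2\beta\tau+O(\tau s_n)\}.
\end{align*}
Since $s_{n+1}/(n+1)=(s_n/n)\{1-(1+\beta)\tau+O(\tau^2)\}$, we conclude that
\[
d_n\le\frac{s_n}n\Big\{1-(1-\beta)\tau+C\tau\Big(s_n+\frac\tau{s_n}\Big)\Big\}\le\frac{s_n}n
\]
for small $\delta_0$. This closes the induction.

Finally, differentiate the recursion in $c$. The estimate \eqref{eq:sum} gives
\[
0\le\partial_c\eta_n(z)\le N^{-\beta}\prod_{k=n}^{N-1}\Big(1+\frac\beta k+\frac{Cs_k}k\Big)\le Cn^{-\beta}
\]
for $|c|\le K$ and $s_n\le\delta_0$. By the Arzel\`a--Ascoli theorem and a diagonal argument, the solutions converge along a subsequence $N\to\infty$, locally uniformly in $c$. Convergence at the finitely many earlier times follows from \eqref{eq:rec}. The limit is the required $\lambda^c$.
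\end{proof}

Let $Q^{\psi,c}$ be the central law of $\lambda^c$.

\begin{lemma}\label{lem:asy}
Under $Q^{\psi,c}$, the ratio $(Z_n-\theta n)/b_n(\beta)$ converges a.s.\ to a finite limit. The limit is $c\sigma^2/(1-2\beta)$ if $\beta<1/2$, and $c\sigma^2$ if $\beta=1/2$. Moreover, $Q^{0,c}\to\delta_\pm$ as $c\to\pm\infty$.
\end{lemma}

\begin{proof}
We have $H_{\lambda\lambda}=H_\lambda(1-H_\lambda)$. Hence \eqref{eq:pi} and \eqref{eq:bulk} give, uniformly in $x=z/n$,
\begin{equation}\label{eq:pibulk}
\pi_n(z)=g(x)+\{c\,g(x)(1-g(x))u(x)+o(1)\}\,n^{-\beta}.
\end{equation}
Put $x_n:=Z_n/n$ and $Y_n:=n\kappa(x_n)$. By Taylor's formula,
\[
Y_{n+1}-Y_n=\kappa(x_n)+u(x_n)(Z_{n+1}-Z_n-x_n)+O(1/n).
\]
With \eqref{eq:u} and \eqref{eq:pibulk} this becomes
\[
Y_{n+1}=(1+\beta/n)Y_n+n^{-\beta}\phi_n+\xi_{n+1},
\]
where $\phi_n=c\,[g(1-g)u^2](x_n)+o(1)$ and the $\xi_n$ are bounded martingale differences. Lemma \ref{lem:lin} first gives $Y_n=o(n)$, so $x_n\to\theta$. Hence $\phi_n\to c\sigma^2$ and $Z_n-\theta n=(1+o(1))Y_n$. The same lemma now gives the limits.

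For the last assertion take $K=|c|$, and let $m$ be the first time with $s_m\le\delta_0$. As $c\to\pm\infty$ we have $m\to\infty$ and $s_m\ge\delta_0/2$. By \eqref{eq:bulk}, $\pm\lambda^c_m\ge(\delta_0/4)\min u$, so Lemma \ref{lem:bar} (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Take $\psi=0$ if $\alpha\le1/2$, and the profile of Lemma \ref{lem:dual} if $\alpha>1/2$. In both cases $\beta\le1/2$ and $b_n(\beta)=b_n(\alpha)$. For $w\in\R$ put $Q_w:=Q^{\psi,c}$, with $c$ chosen so that the limit in Lemma \ref{lem:asy} is $w/2$. Then $Q_w$ is continuous in $w$ and has the stated asymptotics.

Suppose that $2(z_j-\theta N_j)/b_{N_j}(\alpha)\to w$, and let $R$ be a subsequential limit of the bridges. If $w$ is finite, then Lemma \ref{lem:comp} gives $Q_{w'}\preceq R\preceq Q_{w''}$ for all $w'<w<w''$. By continuity, $R=Q_w$. If $w=+\infty$, we use the zero profile. Under each $Q^{0,c}$ the ratio $(Z_n-\theta n)/b_n(\alpha)$ has a finite limit, so $Q^{0,c}\preceq R$ for all $c$. Hence $R=\delta_+$. The case $w=-\infty$ is symmetric.

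Every $w$ is attained by some sequence $(N_j,z_j)$, and every sequence has a subsequence along which the ratio converges in $[-\infty,\infty]$. Since the $Q_w$ are distinct, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Part (i) is \eqref{eq:pibulk}, because $Z_n/n\to\theta$ and $c\sigma^2=(1-2\beta)w/2$.

For (ii), extend $\pi_n$ to $[0,n]$ by linear interpolation. By \eqref{eq:pi} and \eqref{eq:bulk}, its slope at $z$ is $g'(z/n)/n+O(n^{-1-\beta})$. Let $y_1=\theta$ and $y_{n+1}=y_n+\pi_n(y_n)$. The proof of Lemma \ref{lem:asy}, with $\xi_n=0$, gives $y_n/n-\theta=O(n^{-\beta})$. The same bound holds a.s.\ for $Z_n/n-\theta$. Thus $D_n:=Z_n-y_n$ satisfies
\[
D_{n+1}=(1+\beta/n)D_n+O(n^{-1-\beta}|D_n|)+\{Z_{n+1}-Z_n-\pi_n(Z_n)\},
\]
with an a.s.\ finite constant in the error term. The conditional variance of the last term tends to $\sigma^2$. Lemma \ref{lem:clt} gives $D_n/\sqrt n\stackrel{\rm d}{\to}N(0,\sigma^2/(1-2\beta))$. Take $m_n(w):=2y_n-n$, and note that $4\sigma^2=1-\varepsilon^2$.
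\end{proof}

\section{Negative memory}\label{sec:neg}

Assume that $f'<0$, and put $\gamma:=\nu_--1<0$. We construct central laws under which the steps $+1$ are rare.

\begin{lemma}\label{lem:edge}
There are $\delta_0>0$ and solutions $\lambda^c$ of \eqref{eq:rec}, continuous in $c>0$, such that whenever $s_n:=cn^\gamma\le\delta_0$,
\begin{equation}\label{eq:edge}
|\lambda^c_n(z)-\log s_n|\le C\Big(\frac{z+1}n+s_n\Big).
\end{equation}
Their laws $Q^c$ tend to $\delta_-$ as $c\to0$, and to $P$ as $c\to\infty$.
\end{lemma}

\begin{proof}
Write $H(x,\lambda)=H_0(x)+H_1(x,\lambda)$ with $H_0:=\log(1-f)$. Then $H_0'(0)=-\gamma$, and the first and second derivatives of $H_1$ are $O(e^\lambda)$. Solve \eqref{eq:rec} downwards from $\lambda_N\equiv\log s_N$. We show by induction that, for a suitable $M$,
\begin{equation}\label{eq:ind}
|\lambda_n-\log s_n|\le M,\qquad|\nabla\lambda_n|\le M/n
\end{equation}
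as long as $s_n\le\delta_0$. Below, $C_0$ depends only on $f$, and $C_M$ only on $f$ and $M$.

Assume \eqref{eq:ind} at the times $n+1,\dots,N$. For $z<n\le k<N$, the recursion gives
\[
\Big|\lambda_k(z)-\lambda_{k+1}(z)-\log\frac{s_k}{s_{k+1}}\Big|\le\frac{C_0(z+1)}{2k^2}+\frac{C_Ms_k}k.
\]
Summing over $k$ and enlarging $C_M$, we obtain
\begin{equation}\label{eq:edge2}
|\lambda_n(z)-\log s_n|\le C_0(z+1)/n+C_Ms_n.
\end{equation}
Now put $F(x,\lambda,\tilde\lambda):=\lambda+H(x+1/n,\tilde\lambda)-H(x,\lambda)$. Between the arguments for $z$ and for $z+1$ we have
\begin{equation}\label{eq:sum2}
F_\lambda,F_{\tilde\lambda}\ge0,\qquad F_\lambda+F_{\tilde\lambda}\le1+\frac{C_Ms_n}n,\qquad|F_x|\le\frac{C_0+C_Ms_n}n.
\end{equation}
By the mean value theorem, after enlarging $C_M$ again,
\[
|\nabla\lambda_n|\le\frac M{n+1}+\frac{C_0+C_Ms_n}{n^2}\le\frac Mn-\frac{M/2-C_0-C_Ms_n}{n^2}.
\]
Choose $M=2C_0+2$, and then $\delta_0$ with $C_M\delta_0\le1$ and $e^M\delta_0\le1$. This closes the induction.

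By \eqref{eq:sum2}, $0\le c\,\partial_c\lambda_n(z)\le\prod_{k\ge n}(1+C_Ms_k/k)\le C$. As in Lemma \ref{lem:bulk}, a subsequence $N\to\infty$ yields solutions which are continuous in $c$ and satisfy \eqref{eq:ind} and \eqref{eq:edge2}.

As $c\to0$, \eqref{eq:ind} gives $\lambda^c_n\to-\infty$ for every $n$. As $c\to\infty$, the first time $m$ with $s_m\le\delta_0$ tends to infinity, and $\log(2^\gamma\delta_0)-M\le\lambda^c_m\le0$. So Lemma \ref{lem:bar} (ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Under $Q^c$ we have $\pi_n\le Cs_n$ for large $n$, so $Z_n/n\to0$ a.s. Then \eqref{eq:pi} and \eqref{eq:edge} give
\[
\pi_n(Z_n)\sim\frac{f(0)}{1-f(0)}\,c\,n^{\nu_--1}\quad\text{a.s.}
\]

Let $\nu_-\ge0$. By L\'evy's form of the Borel--Cantelli lemma, $Z_n/c_n(\nu_-)$ converges a.s.\ to a fixed positive multiple $w$ of $c$. Put $Q^-_w:=Q^c$ and $Q^-_0:=\delta_-$. This family is continuous on $[0,\infty)$. By Lemma \ref{lem:comp}, $z_j/c_{N_j}(\nu_-)\to w$ implies $B_{N_j,z_j}\to Q^-_w$.

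Let $\nu_-<0$. Under $Q^c$, the limit $Z_\infty:=\lim Z_n$ is a.s.\ finite. It takes each value $w\in I(\nu_-)$ with positive probability, because $0<\pi_n<1$ and $\sum_n\pi_n(w)<\infty$. Put $Q^-_w:=Q^1(\,\cdot\mid Z_\infty=w)$. This law is central and $Q^-_w(Z_N=w)\to1$, so $B_{N,w}\to Q^-_w$ by Lemma \ref{lem:comp}.

In either case, suppose that $z_j/c_{N_j}(\nu_-)\to\infty$. Any subsequential limit $R$ of the bridges then satisfies $Q^c\preceq R$ for all $c$, and so $P\preceq R$.

Exchanging the two directions replaces $f(x)$ by $1-f(1-x)$, and $\nu_-$ by $\nu_+$. This produces the laws $Q^+_w$, and shows that $R\preceq P$ if $(N_j-z_j)/c_{N_j}(\nu_+)\to\infty$. Thus the bridges converge to $P$ when both ratios diverge.

Every sequence $(N_j,z_j)$ has a subsequence of one of the three kinds. Under $P$ both ratios diverge a.s., since $0<\min f\le\max f<1$ and $\nu_\pm<1$. Hence the listed laws are distinct, and the theorem follows.
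\end{proof}

\section{Higher dimensions}\label{sec:multi}

Assume \eqref{eq:multi}, and write $b_n=b_n(\alpha)$ and $E=E_V$. The bridges are no longer totally ordered. We first use the one-dimensional comparison to show that a central law keeps $Z_n$ within $O(b_n)$ of $n\mu$. We then identify the limits of bridges in this window.

\begin{lemma}\label{lem:win}
Let $Q$ be a central law under which every type occurs a.s. Then $Z_n-n\mu=O(b_n)$ $Q$-a.s.
\end{lemma}

\begin{proof}
Fix $i\ne j$, and condition on the whole path with the types $i$ and $j$ merged. Let $t_1<t_2<\cdots$ be the times at which they occur, and suppose that $\sum_k1/t_k=\infty$. Let $Z'_k$ count the steps of type $i$ at the times $t_1,\dots,t_k$. The $P$-probability of a finite path is the product of a function of the merged path and the probability of $Z'$ under the time-dependent rule $\alpha_kx+(1-\alpha_k)\theta$, where
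\[
\theta:=\frac{\mu_i}{\mu_i+\mu_j},\qquad
\alpha_k:=\frac{\alpha k}{\alpha k+(1-\alpha)(\mu_i+\mu_j)(t_{k+1}-1)}.
\]
The conditional law of $Z'$ under $Q$ is therefore a.s.\ central for this rule. We have $\alpha k/t_{k+1}\le\alpha_k\le\bar\alpha:=\alpha_{\{i,j\}}<1$. In particular $A_k:=\prod_{l<k}(1+\alpha_l/l)\to\infty$.

The convergence \eqref{eq:rev}, Lemma \ref{lem:comp} and the recursion \eqref{eq:rec} hold for time-dependent rules with the same proofs. Solve the recursion from $\lambda_N\equiv c/A_N$. At time $k$ we have $H_x=\alpha_k(\lambda+O(\lambda^2))$ for $|\lambda|\le1$. So, as long as $|\lambda_{k+1}|\le2|c|/A_{k+1}\le1$, monotonicity gives
\[
\max|A_k\lambda_k-c|\le\max|A_{k+1}\lambda_{k+1}-c|+Cc^2(A_k^{-1}-A_{k+1}^{-1}).
\]
By induction, $|A_k\lambda_k-c|\le Cc^2/A_k\le|c|/2$ whenever $|c|/A_k\le\delta_0$, for a small $\delta_0$. A subsequence $N\to\infty$ gives a central law $Q^c$ with the same bounds.

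At the first time $k$ with $|c|/A_k\le\delta_0$, the function $\lambda_k$ has the sign of $c$ and $|\lambda_k|\ge\delta_0/4$, provided $|c|$ is large. Since $\sum\alpha_k/k=\infty$, the proof of Lemma \ref{lem:bar} (i) shows that $Q^c\to\delta_\pm$ as $c\to\pm\infty$.

Under $Q^c$, the variable $D_k:=Z'_k-\theta k$ satisfies $D_{k+1}=(1+\alpha_k/k)D_k+O(1/A_k)+\xi_{k+1}$, with bounded martingale differences $\xi_k$. Dividing by $A_{k+1}$ and summing, we see that the mean of $|D_k|$ is $O(r_k)$, where
\[
r_k:=A_k\sum_{l\le k}A_l^{-2}.
\]
By Lemma \ref{lem:comp}, bridges along which $D_k/r_k\to\pm\infty$ converge to $\delta_\pm$. Both types occur under $Q$, so \eqref{eq:rev} forces $D_k=O(r_k)$ a.s.

Now $r_k\le C\sum_{l\le k}(k/l)^{\bar\alpha}/A_l=o(k)$. On every path some type $i$ satisfies $\sum_{n:X_n=i}1/n=\infty$. Pairing it with each of the other types gives $Z_n/n\to\mu$. For every pair we then have $\alpha_k\to\alpha$, so $r_k=k^{\max\{\alpha,1-\alpha\}+o(1)}$. Since
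\[
Z^i_n-n\mu_i=\sum_j(\mu_jZ^i_n-\mu_iZ^j_n),
\]
it follows that $Z_n/n-\mu=O(n^{-\delta})$. This in turn gives $\alpha_k=\alpha+O(k^{-\delta})$. Hence $A_k$ is of order $k^\alpha$ and $r_k$ is of order $b_k$. The same identity finishes the proof.
\end{proof}

We use the cluster description of K\"ursten \cite{Ku}. Each step copies a uniformly chosen earlier step with probability $\alpha$, and is fresh otherwise. A \emph{cluster} consists of a fresh step and all steps that descend from it by copying. Given the clusters, their types are independent with law $\mu$. The Yule embedding below is used in \cite{Bu}, and smoothing by singleton clusters is used in \cite{PQ}.

\begin{lemma}\label{lem:cl}
There are $\delta,K>0$ with the following property. Let $2m\le n\le N$ and $r:=(N/n)^\alpha$. Given $\F_m$, with probability at least $1-Ke^{-\delta n}$, at least $\delta n$ clusters founded after time $m$ are singletons at time $n$ and have size in $[r/K,Kr]$ at time $N$.
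\end{lemma}

\begin{proof}
A step $k\in(n/2,n]$ is a singleton at time $n$ with probability $(1-\alpha)\prod_{l=k}^{n-1}(1-\alpha/l)\ge(1-\alpha)/2$. Changing the choice made at one step changes the number of these singletons by at most $3$. By the bounded differences inequality there are at least $\delta n$ of them, except with probability $Ce^{-\delta n}$.

Continue from time $n$ in continuous time. Each step has children at rate $1$, and each child is a copy with probability $\alpha$. The population at time $t$ is a sum of $n$ independent geometric variables of mean $e^t$. Put $T:=\log(N/n)$. By Chernoff's bound, the population reaches $N$ during $[(T-1)^+,T+1]$, except with probability $Ce^{-\delta n}$. The singletons grow as independent Yule processes of rate $\alpha$, and $e^{\alpha T}=r$. Each of them stays in $[r/K,Kr]$ throughout this interval with probability at least $1-2e/K$. Take $K$ large and apply Chernoff's bound once more.
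\end{proof}

For Fourier analysis we drop the last coordinate, which identifies $E$ with $\R^{d-1}$. Let $t\in[-\pi,\pi]^{d-1}$, with the maximum norm. Given the clusters, one of size $k$ with $k|t|\le\pi$ contributes to the characteristic function of $Z_N$ a factor of modulus at most $e^{-\delta k^2|t|^2}$. Lemma \ref{lem:cl} gives
\begin{equation}\label{eq:four}
\big|E[e^{it\cdot Z_N}\mid Z_m=z]\big|\le e^{-\delta nr^2|t|^2}+Ke^{-\delta n}\quad\text{if }Kr|t|\le\pi\text{ or }n=N.
\end{equation}

\begin{lemma}\label{lem:loc}
There are central laws $Q_w$, $w\in E$, and an infinite set $\mathcal N$ of times, such that $(Z_n-n\mu)/b_n\to w$ $Q_w$-a.s., and $B_{N_j,z_j}\to Q_w$ whenever $N_j\in\mathcal N$ and $(z_j-N_j\mu)/b_{N_j}\to w$.
\end{lemma}

\begin{proof}[Proof for $\alpha>1/2$]
Put $w_n(z):=(z-n\mu)\Gamma(n)/\Gamma(n+\alpha)$. Under $P$, $w_n(Z_n)$ is a martingale with increments $O(n^{-\alpha})$, and it converges to $W=\lim(Z_n-n\mu)/n^\alpha$. Apply \eqref{eq:four} with $t=sN^{-\alpha}$ and $n=\min\{N,\max\{2m,\lceil(K|s|)^{1/\alpha}\rceil\}\}$. It shows that, given $Z_m=z$, the characteristic function of $(Z_N-N\mu)/N^\alpha$ is bounded on $|s|\le\pi N^\alpha$ by
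\begin{equation}\label{eq:dom}
\exp(-\delta m^{1-2\alpha}|s|^2)+C\exp\{-\delta(m+|s|^{1/\alpha})\}.
\end{equation}
Hence $W$ has a conditional density $\rho_{m,z}$, with Lipschitz constant at most $Cm^C$. By Fourier inversion and dominated convergence,
\begin{equation}\label{eq:llt}
N_j^{\alpha(d-1)}P(Z_{N_j}=z_j\mid Z_m=z)\to\rho_{m,z}(w).
\end{equation}
The density of $W$ is $\rho=E[\rho_{m,Z_m}]$, for any $m$.

We claim that $\rho(w)>0$ for every $w$. Choose states $z(m)=m\mu+m^\alpha w+O(1)$, so that $w_m(z(m))=w+O(m^{-\alpha})$. By the martingale central limit theorem, the law of $m^{\alpha-1/2}(W-w)$ given $Z_m=z(m)$ tends to a nondegenerate centered Gaussian law. By \eqref{eq:dom} the densities converge as well. So $\rho_{m,z(m)}(w)>0$ for large $m$, which proves the claim.

By \eqref{eq:llt}, the bridges converge to the central law $Q_w$ with density $\rho_{m,Z_m}(w)/\rho(w)$ on $\F_m$. We may take $\mathcal N$ to be the set of all times.

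Fix $a>0$ and suppose that $|w_m(z)-w|>2a$. By Azuma's inequality, the integral of $\rho_{m,z}$ over the ball of radius $a$ around $w$ is at most $C\exp(-\delta a^2m^{2\alpha-1})$. With the Lipschitz bound this gives $\rho_{m,z}(w)=O(m^{-2})$, uniformly in such $z$. Thus $Q_w(|w_m(Z_m)-w|>2a)$ is summable in $m$, and $w_m(Z_m)\to w$ $Q_w$-a.s.
\end{proof}

\begin{proof}[Proof for $\alpha\le1/2$]
For $c\in E$ let $Q^{N,c}$ be the law with density proportional to $\exp(N^{-\alpha}c\cdot Z_N)$. All estimates below are uniform in $N$ and in $c$ in a fixed ball. Let $e_1,\dots,e_d$ be the unit vectors. For \emph{real} $z\ge0$ with $\sum z_i=n$, define
\[
U_N(z):=N^{-\alpha}c\cdot z,\qquad U_n(z):=\log\sum_kf_k(z/n)e^{U_{n+1}(z+e_k)}.
\]
The transition probabilities of $Q^{N,c}$ are $\pi_{n,k}(z)=f_k(z/n)e^{U_{n+1}(z+e_k)-U_n(z)}$.

\emph{Step 1: derivative bounds.} We claim that there is $n_0$ such that, for $n_0\le n\le N$ and every $e=e_i-e_j$,
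\begin{equation}\label{eq:U}
|\partial_eU_n-n^{-\alpha}c\cdot e|\le Cn^{-2\alpha}\le n^{-\alpha},\qquad|\partial_e^2U_n|\le n^{-1-\alpha}.
\end{equation}
Assume the bounds $n^{-\alpha}$ and $n^{-1-\alpha}$ at all later times. Let $\langle\cdot\rangle$ denote the average over $k$ with weights $\pi_{n,k}(z)$, and put
\[
A_k:=\partial_e\log f_k(z/n)=\frac{\alpha\,e\cdot e_k}{nf_k},\qquad B_k:=\partial_eU_{n+1}(z+e_k).
\]
Since $\partial_eA_k=-A_k^2$, differentiation gives $\partial_eU_n=\langle A\rangle+\langle B\rangle$ and
\[
\partial_e^2U_n=\langle\partial_e^2U_{n+1}(z+e_k)\rangle-\langle A\rangle^2+2\operatorname{Cov}(A,B)+\operatorname{Var}(B).
\]
We have $\pi_{n,k}/f_k=1+U_{n+1}(z+e_k)-U_n(z)+O(n^{-2\alpha})$, and so
\[
\langle A\rangle=\frac\alpha n\{U_{n+1}(z+e_i)-U_{n+1}(z+e_j)\}+O(n^{-1-2\alpha}).
\]
Up to this error, $\partial_eU_n$ is $1+\alpha/n$ times an average of values of $\partial_eU_{n+1}$. Hence $\sup|n^\alpha\partial_eU_n-c\cdot e|$ increases by at most $Cn^{-1-\alpha}$ in one downward step. Summing gives the first bound.

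A quadratic form on $E$ is determined by its values on the vectors $e_i-e_j$. So the Hessian of $U_{n+1}$ is $O(n^{-1-\alpha})$, and $B_k-\langle B\rangle=O(n^{-1-\alpha})$. It follows that $\operatorname{Cov}(A,B)=(\alpha/n)(B_i-B_j)+O(n^{-2-2\alpha})$, where $|B_i-B_j|\le(n+1)^{-1-\alpha}$. Therefore
\[
|\partial_e^2U_n|\le(1+2\alpha/n)(n+1)^{-1-\alpha}+Cn^{-2-2\alpha}\le n^{-1-\alpha}
\]
for large $n$. This proves \eqref{eq:U}.

Put $\Sigma(x):=\operatorname{diag}f(x)-f(x)f(x)^{\top}$. From \eqref{eq:U} and the identity $\partial_e\pi_{n,k}=\pi_{n,k}(A_k+B_k-\langle A+B\rangle)$ we obtain
\begin{gather}
\pi_n(z)=f(z/n)+n^{-\alpha}\Sigma(z/n)c+O(n^{-2\alpha}),\label{eq:p1}\\
\partial_e\pi_n(z)=\alpha e/n+O(n^{-1-\alpha}).\label{eq:p2}
\end{gather}

\emph{Step 2: the laws $Q_w$.} Start two copies of the chain from $z$ and $z'$ at a time $m\ge n_0$, and couple their steps maximally. By \eqref{eq:p2}, their expected $\ell^1$ distance grows at time $n$ by a factor of at most $1+\alpha/n+Cn^{-1-\alpha}$. So the two expectations of $N^{-\alpha}Z_N$ differ by $O(1)$. This difference is the gradient in $c$ of $U_m(z)-U_m(z')$. Hence the restrictions of $Q^{N,c}$ to $\F_m$ are equicontinuous in $c$. Along some infinite set $\mathcal N$ they converge, locally uniformly in $c$, to central laws $Q^c$. These still satisfy \eqref{eq:p1}.

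Apply Lemma \ref{lem:lin} to $Y_n=Z_n-n\mu$ under $Q^c$. It gives first $Z_n/n\to\mu$, and then $Y_n/b_n\to\Lambda c$ a.s., where $\Lambda$ is a positive multiple of $\Sigma(\mu)$. This map is invertible on $E$, and we put $Q_{\Lambda c}:=Q^c$.

\emph{Step 3: the bridges.} Let $y_{n_0}=n_0\mu$ and $y_{n+1}=y_n+\pi_n(y_n)$. The point $y_N$ is continuous in $c$. The calculation in Lemma \ref{lem:lin}, without noise, shows that $(y_N-N\mu)/b_N\to\Lambda c$ locally uniformly. By Brouwer's fixed point theorem there are $c_j\to\Lambda^{-1}w$ such that $y_{N_j}=z_j$ for the parameters $(N_j,c_j)$, when $j$ is large. From now on $(N,c)=(N_j,c_j)$, and we condition $Q^{N,c}$ on $Z_m=z$ for a fixed $m\ge n_0$.

By \eqref{eq:p1}, the mean of $|Z_n/n-\mu|$ tends to $0$ as $n\to\infty$, uniformly in $N\ge n$. By \eqref{eq:p2} and Lemma \ref{lem:clt},
\begin{equation}\label{eq:cltm}
(Z_N-y_N)/\omega_N\stackrel{\rm d}{\to}N(0,\Sigma(\mu)).
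\end{equation}
Here $\omega_N^2$ is of order $N$ for $\alpha<1/2$, and of order $N\log N$ for $\alpha=1/2$.

We claim that the characteristic function of $Z_N$ is bounded on $[-\pi,\pi]^{d-1}$ by
\begin{equation}\label{eq:dom2}
\exp(-\delta\omega_N^2|t|^2)+C\exp(-\delta N^{2/3}).
\end{equation}
Tilting multiplies probabilities by at most $\exp(CN^{1-\alpha})$. Given the clusters, the types of those founded after time $m$ remain independent, and their probabilities stay bounded below for clusters of size at most $KN^\alpha$. So Lemma \ref{lem:cl} with $n=N$ proves \eqref{eq:dom2} if $\alpha<1/2$, and also if $\alpha=1/2$ and $|t|\ge N^{-1/6}/K$. In the remaining case, apply the lemma to at least $\delta\log N$ geometrically spaced values $n\in[N^{2/3},N]$ whose size windows are disjoint. Each of them has $nr^2=N$ and $r\le N^{1/6}$, and contributes a factor $e^{-\delta N|t|^2}$. This proves the claim.

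By \eqref{eq:cltm}, \eqref{eq:dom2} and Fourier inversion, $\omega_N^{d-1}Q^{N,c}(Z_N=z_j\mid Z_m=z)$ tends to a positive constant which does not depend on $z$. Since $B_{N,z_j}=Q^{N,c}(\,\cdot\mid Z_N=z_j)$, the laws $B_{N_j,z_j}$ and $Q^{N_j,c_j}$ have the same limit on $\F_m$. That limit is $Q_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
On paths of a given length which use only the types in $J$, the measure $P$ is proportional to the law of the model with parameters $(\alpha_J,\mu^J)$. So the two models have the same central laws carried by such paths. Let $Q_{J,w}$ be given by Lemma \ref{lem:loc} for the smaller model. If $|J|=1$, it is a point mass.

Let $Q$ be central. The set $J$ of types that occur is $\T$-measurable, so we may condition on it. By Lemma \ref{lem:win}, $(Z_N-N\mu^J)/b_N(\alpha_J)$ is a.s.\ bounded. It therefore converges along a random subsequence of $\mathcal N$. By Lemma \ref{lem:loc}, the limit in \eqref{eq:rev} is one of the $Q_{J,w}$. Lemma \ref{lem:mix} completes the proof.
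\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Lemma \ref{lem:mix} applies in all three settings. If $f'<0$, then $P$ is one of the listed laws. If $\alpha\le1/2$, it is the listed law with $c=0$. If $\alpha>1/2$, the label under $P$ is $W$, respectively $(V,W)$.
\end{proof}

\appendix
\section{}

\subsection{Quoted facts}
We use the following standard results. For (b) and (c) see \cite{HH}.
\begin{itemize}
\item[(a)] A saddle of a $C^\infty$ planar vector field has a $C^\infty$ local stable curve, tangent to the eigenvector of the negative eigenvalue.
\item[(b)] (L\'evy) Let $A_n\in\F_n$ and $p_n:=P(A_n\mid\F_{n-1})$. Almost surely, only finitely many $A_n$ occur on $\{\sum p_n<\infty\}$, and $\sum_{k\le n}1_{A_k}\sim\sum_{k\le n}p_k$ on the complement.
\item[(c)] Suppose that the entries of a martingale difference array tend to zero uniformly, and that the sums of their conditional covariances tend in probability to a constant $\Sigma$. Then the row sums converge in distribution to $N(0,\Sigma)$.
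\end{itemize}

\subsection{Linear recursions}
For $\beta\in(0,1)$ let
\[
a_n:=\prod_{k<n}\Big(1+\frac\beta k\Big)\sim\frac{n^\beta}{\Gamma(1+\beta)},\qquad v_n^2:=\sum_{k\le n}a_k^{-2},\qquad\omega_n:=a_nv_n.
\]
Then $a_nv_n^2$ is of order $b_n(\beta)$. Also $\omega_n^2\sim n/(1-2\beta)$ for $\beta<1/2$, and $\omega_n^2\sim n\log n$ for $\beta=1/2$. Let $\xi_n$ be uniformly bounded martingale differences, and let $M_n$ be the partial sums of $\xi_k/a_k$.

\begin{lemma}\label{lem:lin}
Let $Y_{n+1}=(1+\beta/n)Y_n+n^{-\beta}\phi_n+\xi_{n+1}$, with $\phi_n$ bounded. Then a.s.\ $Y_n=O(b_n(\beta))$, and $Y_n/n^\beta$ converges if $\beta>1/2$. If $\phi_n\to\phi$ a.s., then $Y_n/b_n(\beta)$ tends a.s.\ to $\phi/(1-2\beta)$ for $\beta<1/2$, and to $\phi$ for $\beta=1/2$.
\end{lemma}

\begin{proof}
We have $Y_n/a_n=Y_1+\sum_{k<n}k^{-\beta}\phi_k/a_{k+1}+M_n$. For $\beta>1/2$ the last two terms converge. For $\beta\le1/2$, the series $\sum\xi_k/(a_kv_k^2)$ is an $L^2$-bounded martingale, so $M_n=o(v_n^2)$ by Kronecker's lemma. It remains to evaluate $n^\beta\sum_{k<n}k^{-2\beta}$.
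\end{proof}

\begin{lemma}\label{lem:clt}
Let $\beta\le1/2$ and fix $m$. For each $N$, let $(D_n)_{m\le n\le N}$ satisfy
\[
|D_{n+1}-(1+\beta/n)D_n-\xi_{n+1}|\le G\,n^{-1-\beta}|D_n|.
\]
The variables may depend on $N$. Assume that $G$ is tight, that $D_m$ and the $\xi_n$ are uniformly bounded, and that $\operatorname{Cov}(\xi_{n+1}\mid\F_n)\to\Sigma$ in $L^1$ as $n\to\infty$, uniformly in $N>n$. Then $D_N/\omega_N\stackrel{\rm d}{\to}N(0,\Sigma)$.
\end{lemma}

\begin{proof}
Put $M_n^*:=1+\max_{k\le n}|M_k|$. Gronwall's inequality gives $|D_n|/a_n\le Ce^{CG}M_n^*$. Hence
\[
|D_N/a_N-M_N|\le C+CGe^{CG}\sum_{n<N}n^{-1-\beta}M^*_n.
\]
By Doob's inequality the last sum has mean $O(\sum_{n<N}n^{-1-\beta}v_n)$. This is $o(v_N)$, since $v_N\to\infty$. Finally $M_N/v_N\stackrel{\rm d}{\to}N(0,\Sigma)$ by (c).
\end{proof}

\end{document}
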